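\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fsa}{\mathcal{F}^{sa}}
\newcommand{\Fo}{\mathcal{F}_{0}^{sa}}
\newcommand{\FR}{\mathcal{F}_{R}^{sa}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Bounded spectral multiplicity by diagonal perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douglas and Kaminker proved that each K-theory class of a compact metric
space comes from a family of operators with compact resolvent and
uniformly bounded spectral multiplicity. We give a direct proof which
uses no algebraic topology, treats both parities at once, and applies to
all compact Hausdorff spaces. We also show that multiplicity two
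suffices on every odd sphere, which corrects another statement in their
paper.
\end{abstract}
\maketitle

\section{Introduction}

Fredholm operators have served as a model for K-theory since the work of
Atiyah, \cite{A}, and J\"anich, \cite{Ja}, on the even group and of
Atiyah and Singer, \cite{AS}, on the odd group. Let $\F$ be the space of
bounded Fredholm operators on a separable infinite dimensional Hilbert
space $\h$, with the norm topology. Let $\Fsa$ consist of the
self-adjoint ones with essential spectrum on both sides of $0$. For a
compact Hausdorff space $X$ one has
\[
  K^{0}(X)=[X,\F],\qquad K^{1}(X)=[X,\Fsa],
\]
and the reader may take these as definitions.

The families which occur in geometry are unbounded and have discrete
spectrum. Douglas and Kaminker, \cite{DK}, asked what the multiplicities
of their eigenvalues say about their K-theory classes. We recall the
setting. Put $\chi(t)=t(1+t^{2})^{-1/2}$.

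\begin{definition}
Let $\FR$ be the set of self-adjoint operators with compact resolvent
and infinitely many eigenvalues of each sign. A regular family is a map
$\{D_{x}\}:X\to\FR$ for which $\chi(D_{x})$ is norm continuous. It has
bounded multiplicity if $\sup_{x,\lambda}\dim\ker(D_{x}-\lambda)<\infty$.
The classes $[\{\chi(D_{x})\}]$ of such families form the subset
$K^{1}_{(\infty)}(X)$ of $K^{1}(X)$.
\end{definition}

This notion of continuity agrees with the one in \cite{DK}, since a
continuous function on $\R$ with finite limits at $\pm\infty$ has the
form $h\circ\chi$ with $h\in C[-1,1]$. The subset $K^{0}_{(\infty)}(X)$
is defined in the same way from closed, densely defined operators $T$
for which $T^{*}T$ and $TT^{*}$ have compact resolvent. Here the bounded
transform is $T(I+T^{*}T)^{-1/2}$, and the multiplicities are those of
$T^{*}T$ and $TT^{*}$.

Our subject is the main general result of Douglas and Kaminker,
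\cite[Theorem 5.5]{DK}, which states that
\[
  K^{*}_{(\infty)}(X)=K^{*}(X)
\]
for compact metric $X$. They treat $K^{*}_{(\infty)}$ as a cohomology
theory and compare it with $K^{*}$ on spheres, using Bott periodicity
and Mickelsson's family of differential operators parametrized by the
unitary group $U_{N}$. They conclude by induction over skeleta and an
inverse limit. For the odd group there is a shorter route through the
literature. The class of Mickelsson's family is that of the inclusion
$U_{N}\to U_{\infty}$, a result of Kronheimer and Mrowka,
\cite[\S33]{KM}, which Cibotaru, \cite{C}, reproved by symplectic
reduction. Both routes depend on the homotopy equivalence
$\Fsa\simeq U_{\infty}$ of \cite{AS}, and hence on Kuiper's theorem. It
is this equivalence which supplies the finite bound.

The proof in Sections 2 and 3 needs none of these results. We deform the
given family so that it depends on finitely many real parameters, and
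then multiply it on both sides by one diagonal operator. Almost every
choice of that operator makes the family regular and bounds its
multiplicity at the same time.

The ingredients have been used before for other purposes. The principle
that multiple eigenvalues are exceptional goes back to von Neumann and
Wigner, \cite{NW}. Schur complements describe the Fredholm operators
with kernel of a given dimension in Koschorke, \cite{K}, and, in the
self-adjoint case, in Horie, \cite{H}. Averaging over finitely many
diagonal entries with the others held fixed is a standard device for
random Schr\"odinger operators, as in Minami, \cite{M}. That each class
has a regular representative, with no control of multiplicity, is also
known; see Joachim, \cite{Jo}, and Prokhorova, \cite{P}. We claim no
novelty for the use of a two-sided multiplication to obtain one.

Section 4 is independent of this proof. It concerns the last theorem of
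\cite{DK}, on families of multiplicity at most two over spheres, which
turns out to be false as stated.

\section{Eigenvalues under diagonal perturbation}

Let $\Fo\subseteq\Fsa$ consist of the operators of norm one with
essential spectrum $\{\pm1\}$. Fix an orthonormal basis
$e_{1},e_{2},\dots$ of $\h$, and let $\Omega$ be the set of diagonal
operators
\[
  W=\operatorname{diag}(w_{1},w_{2},\dots),\qquad
  1+1/j\le w_{j}\le 1+2/j .
\]
For each of them $W-I$ is compact. In the norm topology $\Omega$ is a
product of compact intervals, and we give it the product of the
normalized Lebesgue measures.

The point of the next result is that a kernel of dimension $m$
determines $m$ of the entries of $W$ in terms of the remaining entries
and the parameters.

\begin{prop}\label{generic}
Let $Y\subseteq\R^{d}$ be compact and let $F:Y\to\Fo$ be Lipschitz. For
almost every $W\in\Omega$,
\[
  \dim\ker(tF_{y}-W)\le d+1
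  \quad\text{for all $y\in Y$ and all real $t$ with $|t|>1$.}
\]
\end{prop}

\begin{proof}
The self-adjoint operator $S=tF_{y}-W$ is Fredholm, since its essential
spectrum is $\{\pm t-1\}$. Let $E$ be its kernel. The coordinate
functionals separate the points of $E$, so some of them form a basis of
the dual of $E$. Let $J$ be the set of their indices, so that
$|J|=\dim E$, and split $\h=\C^{J}\oplus\h'$ accordingly. Then $E$
projects isomorphically onto $\C^{J}$; that is, $E\cap\h'=0$ and
$E+\h'=\h$. Write
\[
  tF_{y}=\begin{pmatrix}a&b^{*}\\ b&c\end{pmatrix},\qquad
  W=\begin{pmatrix}W_{J}&0\\ 0&W'\end{pmatrix}.
\]

If $\xi\in\h'$ and $(c-W')\xi=0$, then $S\xi$ is orthogonal to $\h'$. It
is also orthogonal to $E=\ker S$. Hence $S\xi=0$, and
$\xi\in E\cap\h'=0$. Thus $c-W'$ is injective, and being self-adjoint and
Fredholm it is invertible. Each $\eta\in\C^{J}$ is the first component
of a solution of $S(\eta,\xi)=0$. Eliminating $\xi$ from this equation
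gives
\begin{equation}\label{schur}
  W_{J}=a-b^{*}(c-W')^{-1}b .
\end{equation}

For each finite set $J$ with $|J|>d+1$, let $Z_{J}$ be the set of
$W\in\Omega$ such that, for some $(t,y)\in\R\times Y$, the operator
$c-W'$ is invertible and \eqref{schur} holds. We have shown that every
$W$ violating the conclusion lies in one of these countably many sets.
So it suffices to prove that $Z_{J}$ has measure zero.

The triples $(t,y,W)$ in question form a closed subset of an open subset
of $\R\times Y\times\Omega$. Hence $Z_{J}$ is $\sigma$-compact, and in
particular measurable. Now fix $W'$. The right side of \eqref{schur} is
a locally Lipschitz function of $(t,y)$ alone, defined on a subset of
$\R^{d+1}$. Since $|J|>d+1$, its diagonal ranges over a null subset of
$\R^{J}$. By Fubini's theorem $Z_{J}$ is null.
\end{proof}

\section{Representatives of bounded multiplicity}

We begin with two standard observations. First, any family
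$A:X\to\Fsa$ can be deformed into $\Fo$. Indeed, by compactness there is
an $\varepsilon>0$ such that no $A_{x}$ has essential spectrum in
$(-\varepsilon,\varepsilon)$, and one uses the segment from $A_{x}$ to
$g(A_{x})$, where $g(t)=\max(-1,\min(1,t/\varepsilon))$. Second, two
families in $\Fo$ which differ by compact operators are linearly
homotopic in $\Fo$.

\begin{prop}\label{finite}
Any continuous $A:X\to\Fo$ is homotopic in $\Fo$ to a family
$\{F_{\phi(x)}\}$, where $\phi$ is a continuous map from $X$ to a compact
set $Y\subseteq\R^{d}$, for some $d$, and $F:Y\to\Fo$ is Lipschitz.
\end{prop}

\begin{proof}
Choose points $x_{1},\dots,x_{d}$ and a partition of unity
$\phi=(\phi_{1},\dots,\phi_{d})$ on $X$ such that
$\|A_{x}-A_{x_{i}}\|<1/2$ whenever $\phi_{i}(x)\ne0$. Choose an odd,
smooth, compactly supported function $f:\R\to[-1,1]$ which equals $1$ on
$[1/2,3/2]$. Put
\[
  Y=\phi(X),\qquad L_{y}=\sum_{i}y_{i}A_{x_{i}},\qquad F_{y}=f(L_{y}).
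\]
We have $\|L_{\phi(x)}-A_{x}\|<1/2$. So every operator on the segment
from $A_{x}$ to $L_{\phi(x)}$ has essential spectrum within Hausdorff
distance $1/2$ of $\{\pm1\}$, and $f$ carries this segment into $\Fo$.
Since $f(A_{x})-A_{x}$ is compact, we get
$A\simeq f(A)\simeq F\circ\phi$ in $\Fo$.

Finally, $F$ is Lipschitz, because $f(L)=\int\hat f(s)e^{isL}\,ds$ with
$\hat f$ rapidly decreasing, and $\|e^{isL}-e^{isL'}\|\le|s|\,\|L-L'\|$
for self-adjoint $L$ and $L'$.
\end{proof}

We can now prove the theorem of Douglas and Kaminker.

\begin{thm}\label{main}
For every compact Hausdorff space $X$,
\[
  K^{1}_{(\infty)}(X)=K^{1}(X)\quad\text{and}\quad
  K^{0}_{(\infty)}(X)=K^{0}(X).
\]
\end{thm}

\begin{proof}
Represent a class in $K^{1}(X)$ by $\{F_{\phi(x)}\}$ as in
Proposition~\ref{finite}, choose $W$ as in Proposition~\ref{generic},
and set
\[
  B_{x}=W^{-1/2}F_{\phi(x)}W^{-1/2}.
\]
Then $B_{x}-F_{\phi(x)}$ is compact, and
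$\|B_{x}\xi\|\le\|W^{-1/2}\xi\|<\|\xi\|$ for $\xi\neq0$. So $\{B_{x}\}$
is a family in $\Fo$ which represents the given class, and $\pm1$ are
not eigenvalues of $B_{x}$. The spectral theorem therefore defines a
self-adjoint operator $D_{x}=\chi^{-1}(B_{x})$, with the same eigenspaces
as $B_{x}$. The operator $(I+D_{x}^{2})^{-1}=I-B_{x}^{2}$ is compact, and
the spectrum of $D_{x}$ is unbounded in both directions. Thus
$\{D_{x}\}$ is a regular family.

For $0<|\lambda|<1$ we have
\[
  B_{x}-\lambda=\lambda\,W^{-1/2}\bigl(\lambda^{-1}F_{\phi(x)}-W\bigr)W^{-1/2},
\]
so every nonzero eigenvalue has multiplicity at most $d+1$. The
dimension of $\ker B_{x}$ is upper semicontinuous, as for any Fredholm
family, and hence is bounded on $X$. This proves the first equality.

For the second, replace an operator $T$ by
$\hat T=\left(\begin{smallmatrix}0&T^{*}\\ T&0\end{smallmatrix}\right)$.
This identifies $\F$, and the unbounded operators used to define
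$K^{0}_{(\infty)}$, with the off-diagonal elements of $\Fsa$ and of $\FR$
on $\h\oplus\h$. It respects bounded transforms, and a bound on the
multiplicities of $\hat T$ bounds those of $T^{*}T$ and $TT^{*}$. Take
for $\{e_{j}\}$ the union of bases of the two summands. Then each step
above preserves off-diagonal operators, since the functions $g$, $f$ and
$\chi^{-1}$ are odd and $W$ is diagonal. So the same proof applies.
\end{proof}

Note that if the initial family lies in $\Fo$, then so does the whole
deformation, as in the formulation of \cite{DK}.

\section{Multiplicity two on spheres}

Theorem 6.4 of \cite{DK}, for which a proof is sketched there, asserts
that a regular family on $S^{2n+1}$, $n\ge2$, with multiplicity at most
two is rationally trivial in K-theory. We give counterexamples for every
$n$.

In this section we do use algebraic topology. By \cite{AS}, the map
$A\mapsto-\exp(i\pi A)$ is a homotopy equivalence from $\Fo$ to the group
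of unitaries which differ from $I$ by a compact operator, and this
identifies $K^{1}(X)$ with $[X,U_{\infty}]$. For $u\in U_{N}$, let $D_{u}$
be Mickelsson's operator $\frac{1}{2\pi i}\frac{d}{dt}$ on
$L^{2}([0,1],\C^{N})$, with boundary condition $\xi(1)=u\xi(0)$. The
following is known, \cite{KM,C}, and we include a short verification.

\begin{prop}\label{mick}
The operators $D_{u}$ form a regular family on $U_{N}$ whose class is
that of the inclusion $U_{N}\to U_{\infty}$. Moreover,
$\ker(D_{u}-\lambda)\cong\ker(u-e^{2\pi i\lambda})$.
\end{prop}

\begin{proof}
Write $u=e^{2\pi ia}$ with $0\le a\le I$. These matrices $a$ form a
compact set, so a function of $u$ is continuous if it is continuous in
$a$. If $M_{a}$ is multiplication by $e^{2\pi ita}$, then Fourier series
give
\[
  D_{u}=M_{a}\Bigl(\bigoplus_{k\in\Z}(k+a)\Bigr)M_{a}^{*}.
\]
This identifies the eigenspaces. It also shows that $\chi(D_{u})$ is
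continuous, since $\chi(k+a)\to\pm I$ uniformly in $a$ as
$k\to\pm\infty$.

A linear homotopy replaces $\chi$ by $h(t)=\max(-1,\min(1,2t-1))$, and
$-\exp(i\pi h(D_{u}))=M_{a}(u\oplus I)M_{a}^{*}$, where $u$ acts on the
constant functions. For $0\le s\le1$, the unitary
\[
  M_{sa}(u\oplus I)M_{sa}^{*}=I+M_{sa}\bigl((u-I)\oplus0\bigr)M_{sa}^{*}
\]
involves only the restriction of $a$ to $\ker(u-I)^{\perp}$, which is
determined by $u$. It is therefore a continuous function of $(u,s)$, and
at $s=0$ it equals $u\oplus I$.
\end{proof}

The example uses the classical map $(z,p)\mapsto I+(z-1)p$, with $p$ a
projection of rank one, by which Toda, \cite{T}, obtained generators of
the stable homotopy groups of the unitary groups.

\begin{thm}
For $n\ge1$, every element of $K^{1}(S^{2n+1})\cong\Z$ is represented by
a regular family with multiplicity at most two.
\end{thm}

\begin{proof}
Let $M=(S^{2})^{n}$. Since $S^{2}\times\R\cong\R^{3}\smallsetminus\{0\}$,
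induction on $n$ identifies $M\times(0,1)$ with an open subset of
$S^{2n+1}$. Let $L\to M$ be the external tensor product of the $n$ Hopf
line bundles, and write it as the range of a continuous family $p$ of
rank one projections on $\C^{N}$. Define $u:S^{2n+1}\to U_{N}$ by
\[
  u(y,t)=I+(e^{2\pi it}-1)p(y)\quad\text{on } M\times(0,1),
\]
and by $u=I$ elsewhere. This is the image of $[L]$ under the Bott map,
extended trivially to the sphere. Hence
\[
  \langle \operatorname{ch}[u],[S^{2n+1}]\rangle
  =\pm\langle \operatorname{ch}L,[M]\rangle=\pm1 .
\]
By Bott's integrality theorem, $[u]$ is a generator.

Fix $v\in U_{N}$ with distinct eigenvalues, and let $k\in\Z$. Since
$U_{N}$ is connected, $u^{k}v$ represents $k[u]$. At each point of the
sphere $u^{k}v-v$ has rank at most one. For every $z\in\C$ the matrix
$v-z$ has rank at least $N-1$, so $u^{k}v-z$ has rank at least $N-2$. By
Proposition~\ref{mick}, the family $\{D_{u(x)^{k}v}\}$ represents $k[u]$
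and has multiplicity at most two.
\end{proof}

For $n=2$ there is a quick check. A generic translate of a smooth
generator $S^{5}\to SU_{3}$ of $\pi_{5}(SU_{3})=\Z$ misses the three
scalar matrices, and so it never has a triple eigenvalue.

\section{Concluding remarks}

Theorem~\ref{main} is thus a statement of general position, and it does
not depend on the homotopy type of the spaces of Fredholm operators. We
close with two comments.

\begin{itemize}
\item A regular family can be deformed to one of bounded multiplicity
through regular families. Let $A^{s}$, $0\le s\le1$, be the homotopy
from $\{\chi(D_{x})\}$ to $F\circ\phi$ given by
Proposition~\ref{finite}. Then the operators $W^{-s/2}A^{s}_{x}W^{-s/2}$
lie in $\Fo$ and never have $\pm1$ as an eigenvalue, so one may apply
$\chi^{-1}$ to them.

\item The bound obtained in Theorem~\ref{main} depends on the chosen
family and is far from optimal. Douglas and Kaminker ask how the least
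bound for a given class is related to its topological invariants.
Section 4 shows that a nonzero component of the Chern character, however
high its degree, does not by itself force this bound to exceed two.
\end{itemize}

\end{document}
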